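\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}

\begin{document}
\title{The constant term and the full expansion of the gap probability in the weakly confined Freud ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
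\maketitle

\begin{abstract}
For $0<\beta<1$, the eigenvalues near zero in the unitary ensemble with weight $\exp(-n|x|^\beta)$ converge to a point process which depends on $\beta$. Claeys, Krasovsky and Minakov found two terms of its large gap asymptotics and left the constant term undetermined. We find this constant and extend the expansion to all orders, also for gaps which are not symmetric about zero. The constant contains an explicit Fredholm determinant, which is the value at $0$ of a Tracy--Widom type function of fractional order $\beta$. We also obtain a formula for the limiting kernel, and the constant in the asymptotics of the Freud multiple integral for $0<\beta<1$. The second derivative of the latter constant jumps at $\beta=1$.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\beta>0$. The Freud ensemble consists of $n\times n$ Hermitian matrices $M$ with density proportional to $\exp(-n\Tr|M|^\beta)$. Its eigenvalues have the joint law
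\begin{equation}\label{ensemble}
\frac1{Z_n}\prod_{1\le j<k\le n}(x_j-x_k)^2\prod_{j=1}^ne^{-n|x_j|^\beta}dx_j,\qquad x_1,\dots,x_n\in\R,
\end{equation}
and $Z_n$ is called the Freud multiple integral. For $\beta\ge1$, the rescaled eigenvalues near $0$ converge to the sine process. The probability $F_{\sin}(s)$ that this process, with unit density, has no points in $(-s,s)$ satisfies
\begin{equation}\label{sine}
\log F_{\sin}(s)=-\frac{(\pi s)^2}2-\frac14\log(\pi s)+c_0+o(1),\qquad c_0=3\zeta'(-1)+\frac1{12}\log2,
\end{equation}
as $s\to\infty$. This formula is due to Dyson \cite{Dyson}, and was proved with the constant in \cite{K04,Ehrhardt,DIKZ}.

Canali, Wallin and Kravtsov \cite{CWK} noticed that the local statistics at $0$ are different in the range of \emph{weak confinement}, $0<\beta<1$. In this range one multiplies the eigenvalues by $\big(n\tan(\pi\beta/2)/(2\pi)\big)^{1/\beta}$, which turns the weight into
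\[
w(x)=\exp\big(-2\pi\cot(\pi\beta/2)\,|x|^\beta\big).
\]
Let $p_k$ be the orthonormal polynomials for $w$. The rescaled eigenvalues form a determinantal process whose kernel has the limit
\begin{equation}\label{Klimit}
K^{(\beta)}(x,y)=\lim_{n\to\infty}\sqrt{w(x)w(y)}\sum_{k=0}^{n-1}p_k(x)p_k(y),
\end{equation}
see \cite[Proposition 1.3]{CKM}. There the limit is described through a Riemann--Hilbert (RH) problem whose solvability was shown by Kriecherbauer and McLaughlin \cite{KM}. Wong and Zhao \cite{WZ} studied the local problem at $0$ by means of integral equations.

We study the gap probabilities
\[
F^{(\beta)}(s;a,b)=\det(I-K^{(\beta)})_{(sa,sb)},\quad a<0<b,\qquad F^{(\beta)}(s)=F^{(\beta)}(s;-1,1).
\]
The closest earlier work is that of Claeys, Krasovsky and Minakov. Write $B_\beta=B(\beta/2,1/2)$, where $B$ is Euler's beta function. They proved \cite[Theorem 1.5 and Proposition 1.1]{CKM} that
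\begin{align}
\log F^{(\beta)}(s)&=-\frac\beta2B_\beta^2s^{2\beta}-\frac\beta4\log s+C(\beta)+o(1),&&0<\beta<1,\label{CKMF}\\
\log\frac{Z_n}{n!}&=\Big(\frac{\log B_\beta}\beta-\log2-\frac3{2\beta}\Big)n^2+n\log(2\pi)-\frac{\log n}{12}+c(\beta)+o(1),&&\beta>0,\label{CKMZ}
\end{align}
as $s\to\infty$ and $n\to\infty$ respectively. They also showed that $c(\beta)=\zeta'(-1)-\frac1{12}\log\frac\beta2$ for $\beta\ge1$ \cite[Theorem 1.9]{CKM}. For $0<\beta<1$, both $C(\beta)$ and $c(\beta)$ were left undetermined. Freud ensembles have since been studied in connection with Schatten balls \cite{DMP,Sonnleitner}, but to our knowledge the two constants have remained unknown.

\medskip
To state our results, define an Airy function of order $\beta>0$ by
\begin{equation}\label{Adef}
A_\beta(u)=\frac1\pi\Re\int_0^{\infty e^{i\alpha}}e^{i(ux+2\pi x^\beta)}dx,\qquad u\ge0,
\end{equation}
where $0<\alpha\le\pi/2$ and $\alpha\beta<\pi$. It does not depend on $\alpha$. Since $\int_0^{\infty e^{i\alpha}}e^{iux}dx=i/u$ is imaginary, we may replace $e^{2\pi ix^\beta}$ by $e^{2\pi ix^\beta}-1$ when $u>0$, and this gives $A_\beta(u)=\cO((1+u)^{-1-\beta})$. Hence the operator $\cA$ on $L^2(0,\infty)$ with kernel $A_\beta(u+v)$ is self-adjoint and Hilbert--Schmidt. Set
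\begin{equation}\label{Ddef}
D(\beta)=\det(I-\cA^2).
\end{equation}
We have $A_1=0$, so $D(1)=1$. The function $A_3$ is a rescaled Airy function, so $D(3)=F_{\rm TW}(0)$, where $F_{\rm TW}$ is the GUE Tracy--Widom distribution function \cite{TW}.

Our first result expresses the limiting kernel in terms of $\cA$.

\begin{proposition}\label{prop:kernel}
Let $0<\beta<1$. Then $\|\cA\|<1$ and
\[
K^{(\beta)}(x,y)=\frac{\overline{E(x)}E(y)-E(x)\overline{E(y)}}{2\pi i(x-y)},
\]
where, with $Q=(I-\cA^2)^{-1}A_\beta$ and $\theta_0(x)=\pi\sgn(x)|x|^\beta$,
\[
E(x)=e^{-i\theta_0(x)}\Big(1+\int_0^\infty(\cA Q)(u)e^{-iux}du\Big)-e^{i\theta_0(x)}\int_0^\infty Q(u)e^{iux}du .
\]
\end{proposition}

For $a<0<b$ put
\begin{equation}\label{omega}
\ell=b-a,\qquad\omega_a=\beta\int_a^b|x|^{\beta-1}\sqrt{\frac{b-x}{x-a}}\,dx,\qquad
\omega_b=\beta\int_a^b|x|^{\beta-1}\sqrt{\frac{x-a}{b-x}}\,dx .
\end{equation}
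The main result is the following.

\begin{theorem}\label{thm:gap}
Let $0<\beta<1$ and $a<0<b$. There are numbers $e_k=e_k(\beta,a,b)$ such that for every integer $m\ge0$, as $s\to\infty$,
\begin{multline}\label{main}
\log F^{(\beta)}(s;a,b)=-\frac{b\omega_b^2-a\omega_a^2}{2\beta\ell}s^{2\beta}-\frac\beta4\log s-\frac18\log(\omega_a\omega_b)+c_0-\log D(\beta)\\
+\sum_{k=1}^me_ks^{-2k\beta}+\cO\big(s^{-(2m+2)\beta}\big).
\end{multline}
The error term is uniform for $\beta_0\le\beta<1$, for any $\beta_0>0$, and for $-a,b$ in compact subsets of $(0,\infty)$. In particular, the constant in \eqref{CKMF} is
\begin{equation}\label{Cbeta}
C(\beta)=3\zeta'(-1)+\frac1{12}\log2-\frac14\log(\beta B_\beta)-\log D(\beta).
\end{equation}
For the symmetric gap, with $x=\beta B_\beta s^\beta$,
\begin{equation}\label{mainsym}
\log F^{(\beta)}(s)=-\frac{x^2}{2\beta}-\frac14\log x+c_0-\log D(\beta)+\sum_{k=1}^m\frac{d_k(\beta)}{x^{2k}}+\cO(x^{-2m-2}),
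\end{equation}
where the $d_k$ are polynomials with rational coefficients, given by a recursion in Section \ref{sec:thms}. The first two are
\[
d_1(\beta)=\frac{3\beta-1}{64},\qquad d_2(\beta)=\frac{24\beta^2-15\beta+1}{256}.
\]
\end{theorem}

\begin{remark}
At $\beta=1$ the right hand side of \eqref{mainsym} becomes \eqref{sine}, followed by the familiar corrections $\frac1{32}(\pi s)^{-2}+\frac5{128}(\pi s)^{-4}$. So every term of the expansion is continuous at the critical point.
\end{remark}

The sum $C(\beta)+c(\beta)$ can be read off from \cite{CKM}, and we obtain the second constant.

\begin{theorem}\label{thm:const}
For $0<\beta<1$, the constant in \eqref{CKMZ} is
\[
c(\beta)=\zeta'(-1)-\frac1{12}\log\frac\beta2+\log D(\beta).
\]
\end{theorem}

The factor $D(\beta)$ has the following properties.

\begin{proposition}\label{prop:D}
The function $D$ is real analytic on $(0,\infty)$. For $0<\beta<1$, the series $\log D(\beta)=-\sum_{k\ge1}\frac1k\Tr\cA^{2k}$ converges geometrically, and
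\begin{equation}\label{Dbounds}
1-\Theta(\beta)\le D(\beta)\le e^{-\Theta(\beta)},\qquad
\Theta(\beta):=\Tr\cA^2=\frac1{\pi^2}\int_0^\infty\frac{\sinh^2((1-\beta)\xi/2)}{\sinh\xi\,\sinh\beta\xi}\,d\xi .
\end{equation}
In particular, $0<D(\beta)<1$ for $0<\beta<1$, $D(\beta)\to0$ as $\beta\to0$, and
\begin{equation}\label{Dnear1}
\log D(\beta)=-\frac{(1-\beta)^2}{24}+\cO\big((1-\beta)^3\big),\qquad\beta\to1 .
\end{equation}
\end{proposition}

\begin{remark}
The formula for $c(\beta)$ which is valid for $\beta\ge1$ therefore fails for every $\beta<1$. At $\beta=1$ the function $c$ is continuously differentiable, and $c''(1+)-c''(1-)=1/12$.
\end{remark}

\begin{remark}
We do not reduce $D(\beta)$ to classical special functions. By analyticity, such a formula would also evaluate $F_{\rm TW}(0)$, for which we know of no closed expression. The bounds \eqref{Dbounds} are accurate unless $\beta$ is small. For example, $\Theta(1/2)=(\pi-2)/(4\pi^2)$ gives $0.9710<D(1/2)<0.9715$.
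\end{remark}

\medskip
We now explain the method. We work with the limiting process throughout, and join it to the sine process by a deformation. From here on $0<\beta<1$, except in Section \ref{sec:D}. Let $H^2_\pm$ be the Hardy spaces of the half-planes $\CC_\pm$. For $t\ge0$ set
\begin{equation}\label{Ht}
\theta_t(x)=tx+\pi\sgn(x)|x|^\beta,\qquad\mathcal H_t=e^{-i\theta_t}H^2_+\cap e^{i\theta_t}H^2_-\subset L^2(\R).
\end{equation}
Let $K_t$ be the orthogonal projection onto $\mathcal H_t$. We will see that $K_0=K^{(\beta)}$, and that $K_t$ tends to the sine kernel, after rescaling, as $t\to\infty$. Let $\cA_t$ be the operator on $L^2(0,\infty)$ with kernel $A_\beta(u+v+2t)$, and define
\begin{equation}\label{Gdef}
G(t,s)=\log\det(I-K_t)_{(sa,sb)}+\log\det(I-\cA_t^2).
\end{equation}
Both terms feel the singularity of $\theta_t$ at the origin. Their sum, however, is governed by a RH problem which needs no parametrix there, and has elementary asymptotics. We use the variables
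\begin{equation}\label{vars}
\tau=ts,\qquad\lambda=s^\beta,\qquad N=\tau+\lambda,\qquad x_a=\frac{\ell\tau}2+\omega_a\lambda,\qquad x_b=\frac{\ell\tau}2+\omega_b\lambda,
\end{equation}
so that $s^{-1}\partial_t=\partial_\tau$ and $s\partial_s=\tau\partial_\tau+\beta\lambda\partial_\lambda$. By a \emph{homogeneous function} we always mean one which is smooth on $\{\tau,\lambda\ge0\}\setminus\{(0,0)\}$.

\begin{proposition}\label{prop:G}
\begin{enumerate}[label=(\alph*)]
\item Let
\[
G_0=-\frac{\ell^2}8\tau^2-\frac{b\omega_b-a\omega_a}{1+\beta}\tau\lambda-\frac{b\omega_b^2-a\omega_a^2}{2\beta\ell}\lambda^2-\frac18\log(x_ax_b)+c_0 .
\]
There are homogeneous functions $G_k(\tau,\lambda)$ of degree $-2k$, $k\ge1$, such that for every $m\ge0$,
\begin{equation}\label{Gexp}
G=G_0+\sum_{k=1}^mG_k+\cO(N^{-2m-2}),\qquad N\to\infty,
\end{equation}
uniformly in $t\ge0$, $s>0$, and in $\beta,a,b$ as in Theorem \ref{thm:gap}. The expansion may be differentiated term by term in $\tau$, and the result any number of times in $\tau$ and $\lambda$.
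\item If $-a=b=1$, there is a smooth real function $v(t,s)$ such that
\begin{equation}\label{PDE}
v^2=-\partial_t^2G,\qquad(\partial_t\partial_sv+2v\,\partial_t\partial_sG)^2=4s^2\big((\partial_t\partial_sG)^2-(\partial_sv)^2\big).
\end{equation}
\end{enumerate}
\end{proposition}

Our strategy is modelled on the work of Bothner and Its \cite{BI} on the Painlev\'e II kernel, which has the polynomial phase $tx+\frac43x^3$. They undress the RH problem of the Fredholm determinant and use differential identities in two parameters to connect it to the sine kernel, and $-\log F_{\rm TW}$ appears in their constant. Indeed, putting formally $\beta=3$ and $x=2s^3$ in the first four terms of \eqref{mainsym} gives their Theorem 1 at $t=0$. The new point is that the weak confinement kernel has the same structure, with the non-analytic phase \eqref{Ht}.

We establish this structure in Section \ref{sec:kernel}. In Section \ref{sec:thms} we deduce Theorems \ref{thm:gap} and \ref{thm:const} from Proposition \ref{prop:G}, and in Section \ref{sec:D} we study $D(\beta)$. The remaining sections prove Proposition \ref{prop:G}. We derive differential identities in Section \ref{sec:diff}, carry out the steepest descent analysis in Sections \ref{sec:g} and \ref{sec:RH}, insert the result into the identities in Section \ref{sec:asdiff}, and integrate in Section \ref{sec:int}. The proof of Theorem \ref{thm:gap} uses \eqref{sine}, but not the results of \cite{CKM} or \cite{KM}.

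\section{The kernels $K_t$. Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Extend $\theta_t$ to an odd analytic function on $\CC\setminus i\R$ by $\theta_t(z)=tz+\pi z^\beta$ for $\Re z>0$. Then $\Im\theta_t>0$ in $\CC_+$. The function
\[
h(z)=\exp\Big(itz-\frac{\pi(-iz)^\beta}{\sin(\pi\beta/2)}\Big)
\]
is analytic in $\CC_+$, satisfies $|h(z)|\le e^{-c|z|^\beta}$ there for some $c>0$, and equals $\sqrt w\,e^{i\theta_t}$ on $\R$.

\subsection{The operators $\cA_t$}
Let $iy\pm0$ denote limits from the right and from the left. The jump of $e^{2i\theta_t}$ across the positive imaginary axis is $e^{2i\theta_t(iy+0)}-e^{2i\theta_t(iy-0)}=2\pi i\,\eta_t(y)$, where
\[
\eta_t(y)=\frac1\pi e^{-2ty-2\pi y^\beta\sin(\pi\beta/2)}\sin\big(2\pi y^\beta\cos(\pi\beta/2)\big),\qquad y>0 .
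\]
Taking $\alpha=\pi/2$ in \eqref{Adef}, we get
\begin{equation}\label{Alaplace}
\mathsf a_t(u):=A_\beta(u+2t)=-\int_0^\infty\eta_t(y)e^{-uy}dy .
\end{equation}

\begin{lemma}\label{lem:norm}
We have $\|\cA_t\|<1$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The function $\eta_t$ is H\"older continuous, vanishes at $0$ and decays rapidly. Hence $k(z)=\int_0^\infty\eta_t(y)(y+iz)^{-1}dy$ is bounded, and $k(iy+0)-k(iy-0)=-2\pi i\eta_t(y)$. So $e^{2i\theta_t}+k$ is bounded and analytic in $\CC_+$. On the real line, $k(x)=-\int_0^\infty\mathsf a_t(u)e^{-iux}du$ by \eqref{Alaplace}.

Let $\Pi_-$ be the orthogonal projection onto $H^2_-$. For $f(x)=\int_0^\infty\psi(v)e^{ivx}dv\in H^2_+$ we obtain
\[
\Pi_-(e^{2i\theta_t}f)(x)=-\Pi_-(kf)(x)=\int_0^\infty(\cA_t\psi)(u)e^{-iux}du .
\]
Thus $\|\cA_t\|\le1$. As $\cA_t$ is compact, equality would give a nonzero $f\in H^2_+$ with $e^{2i\theta_t}f\in H^2_-$. But then $hf=\bar h\,e^{2i\theta_t}f$ lies in $H^2_+\cap H^2_-=\{0\}$, a contradiction.
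\end{proof}

For $f\in C[0,\infty]$ put
\[
(\cB_tf)(y)=\int_0^\infty\frac{\eta_t(r)f(r)}{y+r}dr,\qquad\widehat f(u)=\int_0^\infty\eta_t(r)f(r)e^{-ur}dr .
\]
Then $\widehat f(u)=\cO((1+u)^{-1-\beta})$, and Fubini's theorem gives
\begin{equation}\label{intertwine}
(\cB_tf)(y)=\int_0^\infty\widehat f(u)e^{-uy}du,\qquad\cA_t\widehat f=-\widehat{\cB_tf}.
\end{equation}
The map $y\mapsto\eta_t(\cdot)/(y+\cdot)$ is continuous from $[0,\infty]$ to $L^1(0,\infty)$, so $\cB_t$ is compact on $C[0,\infty]$. It depends smoothly on $t\ge0$ in norm, and
\begin{equation}\label{Bbound}
|\cB_tf(y)|,\ |y(\cB_tf)'(y)|\ \le\ \|f\|_\infty\int_0^\infty|\eta_t(r)|\frac{dr}r .
\end{equation}
If $\cB_tf=\pm f$, then $\widehat f=0$ by \eqref{intertwine} and Lemma \ref{lem:norm}, and hence $f=0$. Therefore the system
\begin{equation}\label{pq}
\mathsf p=1+\cB_t\mathsf q,\qquad\mathsf q=\cB_t\mathsf p
\end{equation}
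has a unique solution in $C[0,\infty]$, which is real and smooth in $t$. Since $\widehat1=-\mathsf a_t$, it follows from \eqref{intertwine} that
\begin{equation}\label{pqhat}
\widehat{\mathsf p}=-Q_t,\qquad\widehat{\mathsf q}=\cA_tQ_t,\qquad\text{where }Q_t=(I-\cA_t^2)^{-1}\mathsf a_t .
\end{equation}

\subsection{A model RH problem}
Define a $2\times2$ matrix $M$ by
\begin{equation}\label{Mdef}
M_{11}(z)=M_{22}(-z)=1+\int_0^\infty\frac{\eta_t(y)\mathsf q(y)}{y+iz}dy,\qquad
M_{21}(z)=M_{12}(-z)=\int_0^\infty\frac{\eta_t(y)\mathsf p(y)}{y+iz}dy,
\end{equation}
and let
\[
L_+=\begin{pmatrix}1&0\\e^{2i\theta_t}&1\end{pmatrix},\qquad L_-=\begin{pmatrix}1&e^{-2i\theta_t}\\0&1\end{pmatrix}.
\]

\subsubsection*{RH problem for $M$}
\begin{enumerate}[label=(\alph*)]
\item $M$ is analytic and bounded in $\CC\setminus i\R$, and continuous up to either side of $i\R$.
\item $ML_+$ extends analytically to $\CC_+$, and $ML_-$ to $\CC_-$.
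\item $M(z)=I+M_1z^{-1}+M_2z^{-2}+\cO(z^{-3})$ as $z\to\infty$.
\end{enumerate}

Let us verify these conditions. By \eqref{Bbound}, each density $f$ in \eqref{Mdef} satisfies $|f(y)|+|yf'(y)|\le Cy^\beta e^{-cy^\beta}$. This gives (a) and (c). The $t$-derivatives of the densities obey the same bound, so $\partial_tM$ also satisfies (a), and (c) can be differentiated in $t$.

The second column of $M$ is analytic in $\CC_+$, and by \eqref{pq} it equals $(\mathsf q(y),\mathsf p(y))^T$ at $z=iy$. By the Plemelj formula, the jump of the first column at $iy$ is $-2\pi i\eta_t(y)$ times this vector. Hence $ML_+$ has no jump. The statement for $\CC_-$ follows from $M(-z)=\sigma_1M(z)\sigma_1$. Liouville's theorem now gives $\det M=1$.

Set
\begin{equation}\label{fdef}
\mathbf e=\begin{pmatrix}e^{-i\theta_t}\\e^{i\theta_t}\end{pmatrix},\qquad\ff=M\mathbf e .
\end{equation}
On $\R$ we have $\ff=(E_t,\overline{E_t})^T$ with $E_t(-x)=\overline{E_t(x)}$. By \eqref{pqhat}, $E_0$ is the function $E$ of Proposition \ref{prop:kernel}. The vector $\ff/\sqrt w$ extends from $\R$ to an entire function, given by
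\begin{equation}\label{entire}
\frac1{h(z)}M(z)L_+(z)\begin{pmatrix}1\\0\end{pmatrix}\ \text{ in }\CC_+,\qquad
\frac1{\overline{h(\bar z)}}M(z)L_-(z)\begin{pmatrix}0\\1\end{pmatrix}\ \text{ in }\CC_- .
\end{equation}

\begin{lemma}\label{lem:Kt}
The projection $K_t$ has the continuous, real and symmetric kernel
\begin{equation}\label{Kt}
K_t(x,y)=\frac{\det(\ff(y),\ff(x))}{2\pi i(x-y)} .
\end{equation}
Moreover, uniformly for $x,y$ in compact sets,
\begin{equation}\label{tosine}
\lim_{t\to\infty}\frac1tK_t\Big(\frac xt,\frac yt\Big)=\frac{\sin(x-y)}{\pi(x-y)} .
\end{equation}
\end{lemma}
\begin{proof}
Denote the right hand side of \eqref{Kt} by $k(x,y)$. It is real and symmetric, and it equals $\sqrt{w(x)w(y)}$ times an entire function of $x$ and $y$. By \eqref{entire}, the functions $e^{\pm i\theta_t}k(\cdot,y)$ extend analytically to $\CC_\pm$ with the bound $C/(1+|z|)$. So $k(\cdot,y)\in\mathcal H_t$, and the integral operator with kernel $k$ annihilates $\mathcal H_t^\perp$.

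Let $f\in\mathcal H_t$. The first column of $M$ is bounded and analytic in $\CC_-$, so its product with $fe^{-i\theta_t}$ lies in $H^2_-$. Likewise the product of the second column with $fe^{i\theta_t}$ lies in $H^2_+$. The sum of the two products is $f\,\ff$. Hence, for almost every $y$,
\[
\frac1{\pi i}\,\mathrm{p.v.}\!\int_\R\frac{f(x)\ff(x)}{x-y}dx=-f(y)M(y)\sigma_3\mathbf e(y).
\]
Since $\det M=1$, we obtain $\int k(x,y)f(x)dx=-\frac12f(y)\det(\mathbf e,\sigma_3\mathbf e)=f(y)$. This proves \eqref{Kt}.

For $t\ge1$ we have $|\eta_t(y)|+|y\eta_t'(y)|\le Cy^\beta e^{-ty}$, with $C$ independent of $t$. By \eqref{Bbound}, $\|\cB_t\|=\cO(t^{-\beta})$, and for large $t$ the densities in \eqref{Mdef} obey the same bound as $\eta_t$. The substitution $y\mapsto y/t$ then gives $\sup_z|M(z)-I|=\cO(t^{-\beta})$. So the entire function \eqref{entire}, evaluated at $z/t$, converges to $(e^{-iz},e^{iz})^T$ locally uniformly in $\CC$. This implies \eqref{tosine}.
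\end{proof}

\subsection{Identification of $K_0$}
Let $t=0$. For every polynomial $P$ we have $hP\in H^2_+$, so $\sqrt wP\in\mathcal H_0$. We show that these functions are dense in $\mathcal H_0$. Statements of this type are classical in weighted approximation, see \cite[Chapter VI]{Koosis}; here there is a short direct argument.

Let $\chi(z)=-\log|h(\Re z+i|\Im z|)|$. This function is continuous, $\sqrt w=e^{-\chi}$ on $\R$, and $\chi(rx)=|x|^\beta\chi(r)$ for $r\in\CC$, $x\in\R$. Fix $y$, and let $k$ be the entire extension of $K_0(\cdot,y)/\sqrt w$. By \eqref{entire}, $|k(z)|\le Ce^{\chi(z)}/(1+|z|)$.

Suppose that $f\in L^2(\R)$ is orthogonal to every $\sqrt wP$. The function
\[
r\mapsto\int_\R k(rx)\sqrt{w(x)}\,\overline{f(x)}\,dx
\]
is analytic in the star-shaped domain $\{\chi(r)<\chi(1)\}$, which contains $[0,1)$. Its Taylor coefficients at $0$ vanish, so it is identically zero. For $\frac12\le r\le1$ the integrand is bounded by $C|f(x)|/(1+|x|)$. Letting $r\to1$, we find that $f$ is orthogonal to $K_0(\cdot,y)$. As $y$ is arbitrary, $f\perp\mathcal H_0$.

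Thus the functions $\sqrt wp_k$ form an orthonormal basis of $\mathcal H_0$. Parseval's identity for $K_0(\cdot,x)$ and $K_0(\cdot,y)$ gives $K_0(x,y)=\sqrt{w(x)w(y)}\sum_{k\ge0}p_k(x)p_k(y)$. Hence $K_0=K^{(\beta)}$, and Proposition \ref{prop:kernel} follows from Lemmas \ref{lem:norm} and \ref{lem:Kt}.

\section{Asymptotics of $F^{(\beta)}$. Proof of Theorems \ref{thm:gap} and \ref{thm:const}}\label{sec:thms}

In this section we assume Proposition \ref{prop:G}. Since $K_0=K^{(\beta)}$ and $\cA_0=\cA$,
\[
\log F^{(\beta)}(s;a,b)=G(0,s)-\log D(\beta).
\]
So \eqref{main} is the case $\tau=0$ of \eqref{Gexp}, with $e_k=G_k(0,1)$. For $-a=b=1$ we have $\omega_a=\omega_b=\beta B_\beta$, which gives \eqref{Cbeta} and \eqref{mainsym}.

It remains to compute the $d_k$. Let $-a=b=1$ and put
\[
x=\tau+\beta B_\beta\lambda,\qquad p=\frac{(\beta-1)\beta B_\beta\lambda}x,\qquad\sT=s^{-1}\partial_t,\qquad\sS=s\partial_s .
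\]
Then
\begin{equation}\label{TS}
\sT x=1,\qquad\sT p=-p/x,\qquad\sS x=(1+p)x,\qquad\sS p=(\beta-1-p)p .
\end{equation}
Set $V=v/s$, $W=\partial_sv=(1+\sS)V$ and $\kappa=-\sT\sS G$. Equation \eqref{PDE} becomes
\begin{equation}\label{PDE2}
\kappa^2(V^2-1)=\kappa V\,\sT W-W^2-\tfrac14(\sT W)^2,
\end{equation}
while \eqref{Gexp} gives the differentiable expansions
\[
V^2=-\sT^2G\sim1-\frac1{4x^2}-\sum_{k\ge1}\sT^2G_k,\qquad\kappa\sim2x-\frac p{4x}-\sum_{k\ge1}\sT\sS G_k .
\]
Since \eqref{PDE2} is invariant under $v\mapsto-v$, we may assume that $V\to1$ as $N\to\infty$.

Compare the homogeneous terms of degree $-2k$ in \eqref{PDE2}. The function $G_k$ occurs only in the term $-4x^2\sT^2G_k$ on the left, and the $G_j$ with $j>k$ do not occur. Suppose that $x^{2j}G_j\in\mathbb Q[\beta,p]$ for $1\le j<k$. Then $x^{2k+2}\sT^2G_k\in\mathbb Q[\beta,p]$ by \eqref{TS}. Now $G_k$ is determined by $\sT^2G_k$, because $G_k\to0$ as $\tau\to\infty$, and
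\[
\sT^2(p^jx^{-2k})=(2k+j)(2k+j+1)\,p^jx^{-2k-2}.
\]
Hence $x^{2k}G_k\in\mathbb Q[\beta,p]$. This determines the $G_k$ recursively. At $t=0$ we have $p=\beta-1$, so $d_k\in\mathbb Q[\beta]$.

For $k=1$ we use $W=1+\frac{1+2p}{8x^2}+\cO(x^{-4})$ and obtain
\[
-4x^2\sT^2G_1+\frac p{4x^2}=-\frac{3+8p}{4x^2},\qquad\sT^2G_1=\frac{3+9p}{16x^4},\qquad G_1=\frac{2+3p}{64x^2}.
\]
With $q=(\beta-2)p$, it follows that
\begin{align*}
\kappa&=2x-\frac p{4x}-\frac{8+21p-9q+36p^2}{64x^3}+\cO(x^{-5}),\qquad V=1-\frac1{8x^2}-\frac{13+36p}{128x^4}+\cO(x^{-6}),\\
W&=1+\frac{1+2p}{8x^2}+\frac{39+124p-36q+180p^2}{128x^4}+\cO(x^{-6}).
\end{align*}
The terms of degree $-4$ in \eqref{PDE2} then give
\[
\sT^2G_2=\frac{200+765p-225q+1323p^2}{256x^6},\qquad G_2=\frac{20+51p-15q+63p^2}{512x^4}.
\]
Setting $p=\beta-1$, we obtain the stated $d_1$ and $d_2$. Theorem \ref{thm:gap} is proved.

\medskip
For Theorem \ref{thm:const} we use the computation by which \eqref{CKMF} is proved in \cite[Section 3]{CKM}. There $\log F^{(\beta)}(s)$ is obtained by inserting (3.7) and (3.8) into (3.3) and letting $n\to\infty$; the terms which grow with $n$ cancel. The constant in (3.8) is $4\zeta'(-1)-\frac14\log B_\beta-\frac13\log\beta+\frac1{12}\log2$, and (3.3) adds $\frac1{12}\log2-c(\beta)$ to it. Thus
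\[
C(\beta)+c(\beta)=4\zeta'(-1)-\frac14\log B_\beta-\frac13\log\beta+\frac16\log2,\qquad0<\beta<1 .
\]
Subtracting \eqref{Cbeta} gives Theorem \ref{thm:const}.

\section{The determinant $D(\beta)$. Proof of Proposition \ref{prop:D}}\label{sec:D}

In this section $\beta>0$ and $\nu=1/\beta$. For $-1<z<0$, multiply \eqref{Adef} by $u^z$ and integrate first in $u$, then in $x$. The result is
\begin{equation}\label{mellin}
\int_0^\infty u^zA_\beta(u)du=-\frac{(2\pi)^{\nu z}\,\Gamma(1+z)\Gamma(1-\nu z)}{\pi z}\sin\frac{\pi(\nu-1)z}2 ,
\end{equation}
and this extends analytically to $-1<\Re z<\beta$. By Plancherel's theorem and $|\Gamma(1+ik)|^2=\pi k/\sinh\pi k$,
\[
\Tr\cA^2=\int_0^\infty uA_\beta(u)^2du=\frac\nu{2\pi}\int_\R\frac{\sinh^2(\pi(\nu-1)k/2)}{\sinh\pi k\,\sinh\pi\nu k}dk .
\]
The substitution $\xi=\pi\nu k$ gives the integral in \eqref{Dbounds}.

For $\beta<1$, the eigenvalues $\lambda_j$ of $\cA^2$ lie in $[0,1)$ by Lemma \ref{lem:norm}. This yields the convergence of the series, the positivity of $D$, and the bounds $1-\sum\lambda_j\le\prod(1-\lambda_j)\le e^{-\sum\lambda_j}$. By Fatou's lemma, $\Theta(\beta)\to\infty$ as $\beta\to0$. As $\beta\to1$, we have $\log D=-\Theta+\cO(\Theta^2)$, and \eqref{Dnear1} follows from $\int_0^\infty\xi^2\sinh^{-2}\xi\,d\xi=\pi^2/6$.

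To prove analyticity, we conjugate $\cA$ by the unitary Mellin transform. The new kernel is
\[
\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty u^{-\frac12+ik}A_\beta(u+v)v^{-\frac12-il}du\,dv
=\frac{\Gamma(\frac12+ik)\Gamma(\frac12-il)}{2\pi\,\Gamma(1+i(k-l))}\int_0^\infty r^{i(k-l)}A_\beta(r)dr .
\]
Let $\phi(k)=k\log|k|$. Using \eqref{mellin} and conjugating by a function of modulus one, we see that $-\cA$ is unitarily equivalent to the operator on $L^2(\R)$ with kernel
\[
\mathcal M_\nu(k,l)=e^{i\nu(\phi(k)-\phi(l))}\,\frac{\Gamma(1-i\nu(k-l))\,\sinh(\frac\pi2(\nu-1)(k-l))}{2\pi(k-l)\sqrt{\cosh\pi k\,\cosh\pi l}} .
\]

Fix $\nu_0>0$ and $\varepsilon>0$. For complex $\nu$ close enough to $\nu_0$, Stirling's formula gives
\[
|\Gamma(1-i\nu k)e^{i\nu\phi(k)}|\le Ce^{(\varepsilon-\pi\nu_0/2)|k|},\qquad k\in\R .
\]
The function $\phi(k)-\phi(l)-\phi(k-l)$ is continuous and positively homogeneous of degree one, hence $\cO(|k|+|l|)$. So in a sufficiently small complex neighbourhood of $\nu_0$,
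\[
|\mathcal M_\nu(k,l)|\le C\exp\Big(\frac\pi2\big(|\nu_0-1|-\nu_0\big)|k-l|-\Big(\frac\pi2-3\varepsilon\Big)(|k|+|l|)\Big).
\]
Since $|\nu_0-1|-\nu_0<1$, the right hand side is square integrable when $\varepsilon$ is small. Therefore $\mathcal M_\nu$ is a holomorphic family of Hilbert--Schmidt operators, and $\det(I-\mathcal M_\nu^2)$ is holomorphic near $\nu_0$. This completes the proof.

\section{Differential identities}\label{sec:diff}

Let $J=(sa,sb)$. The restriction of $K_t$ to $L^2(J)$ is positive with a continuous kernel, hence trace class. Its norm is less than $1$, because a nonzero function in $H^2_+$ cannot vanish outside $J$. So $G$ is well defined. It is smooth in $t\ge0$ and $s>0$, because $K_t(sx,sy)$ is smooth in $(t,s)$, uniformly for $x,y\in[a,b]$.

For a column vector $\mathbf u=(u_1,u_2)^T$ write $\mathbf u^\perp=\frac1{2\pi i}(-u_2,u_1)$. Then $K_t(x,y)=\ff^\perp(y)\ff(x)/(x-y)$ is an integrable kernel. We use the following standard facts about such kernels \cite{IIKS,DIZ}. Put
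\[
\FF=(I-K_t)_J^{-1}\ff,\qquad X(z)=I-\int_J\frac{\FF(x)\ff^\perp(x)}{x-z}dx=I+\frac{X_1}z+\cO(z^{-2}).
\]
Then $\det X=1$, $X_+=X_-(I-2\pi i\,\ff\,\ff^\perp)$ on $J$, and $\FF=X_\pm\ff$. The resolvent $(I-K_t)_J^{-1}-I$ has the kernel $\mathcal R(x,y)=\FF^\perp(y)\FF(x)/(x-y)$.

The equation $\FF=\ff+K_t\FF$ shows that $\FF$ is $\sqrt w$ times an entire function, and that its extension equals $X\ff$ on $\R\setminus\overline J$. In particular $\FF$ is H\"older continuous, and $X$ is bounded apart from logarithmic singularities at the endpoints. We set
\[
Y=XM .
\]
Since $\det M=1$, we have $M^{-1}\ff\,\ff^\perp M=\mathbf e\,\mathbf e^\perp$. Hence $Y$ solves the following problem.

\subsubsection*{RH problem for $Y$}
\begin{enumerate}[label=(\alph*)]
\item $Y$ is analytic in $\CC\setminus(i\R\cup\overline J)$.
\item $YL_\pm$ extends analytically to $\CC_\pm$, and
\[
Y_+=Y_-\begin{pmatrix}2&-e^{-2i\theta_t}\\e^{2i\theta_t}&0\end{pmatrix}=Y_-L_-\begin{pmatrix}0&-e^{-2i\theta_t}\\e^{2i\theta_t}&0\end{pmatrix}L_+^{-1}\qquad\text{on }J\setminus\{0\}.
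\]
\item $Y(z)=I+Y_1z^{-1}+Y_2z^{-2}+\cO(z^{-3})$ as $z\to\infty$, with $Y_1=X_1+M_1$.
\item $Y$ has at most logarithmic singularities at $sa$ and $sb$, and is bounded away from these points.
\end{enumerate}

\begin{proposition}[Differential identities]\label{prop:diff}
For $t\ge0$ and $s>0$,
\begin{align}
\partial_tG&=2i(Y_1)_{11},\label{dt}\\
\partial_sG&=a\,\mathcal R(sa,sa)-b\,\mathcal R(sb,sb),\qquad\mathcal R(x,x)=\frac1{2\pi i}\det(\FF(x),\FF'(x)).\label{ds}
\end{align}
\end{proposition}
\begin{proof}
Formula \eqref{ds} is the usual expression for the derivative of a Fredholm determinant with respect to the endpoints.

The jumps of $Me^{-itz\sigma_3}$ do not depend on $t$. Hence $(\partial_tM-izM\sigma_3)M^{-1}$ is entire, and by Liouville's theorem it equals $-iz\sigma_3+i[\sigma_3,M_1]$. So $\partial_t\ff=(-ix\sigma_3+i[\sigma_3,M_1])\ff$. The matrix in this equation is traceless, and therefore $\partial_tK_t(x,y)=-i\,\ff^\perp(y)\sigma_3\ff(x)$. Using $\Tr X_1=0$, we get
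\[
\partial_t\log\det(I-K_t)_J=i\int_J\ff^\perp\sigma_3\FF\,dx=i\Tr(\sigma_3X_1)=2i(X_1)_{11}.
\]
Next, $\cA_t^2$ has the kernel $2\int_t^\infty\mathsf a_r(u)\mathsf a_r(v)dr$. By \eqref{pqhat} and \eqref{Mdef},
\[
\partial_t\log\det(I-\cA_t^2)=2\int_0^\infty\mathsf a_tQ_t\,du=2\,\widehat{\mathsf q}(0)=2i(M_1)_{11}.
\]
Adding the last two formulas gives \eqref{dt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}(b)]
Let $J=(-s,s)$. The kernel $K_t$ is real and $K_t(-x,-y)=K_t(x,y)$. Hence $\FF=(\Phi,\overline\Phi)^T$ with $\Phi(-x)=\overline{\Phi(x)}$, and
\[
v:=2i(Y_1)_{12}=-2i(Y_1)_{21}=\frac1\pi\int_J\Phi E_t\,dx-2\int_0^\infty\eta_t\mathsf p\,dy
\]
is real. The jumps of $Ye^{-itz\sigma_3}$ do not depend on $t$, and $\partial_tY$ has at most logarithmic singularities. As above,
\[
\partial_tY-izY\sigma_3=(-iz\sigma_3+v\sigma_1)Y .
\]
The coefficient of $z^{-1}$ in the $(1,1)$ entry gives $\partial_t(Y_1)_{11}=iv^2/2$, so $\partial_t^2G=-v^2$. Applying both sides to $\mathbf e$ gives $\partial_t\Phi(x)=-ix\Phi(x)+v\overline{\Phi(x)}$.

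Differentiating $\FF=\ff+K_t\FF$ in $s$, we find $\partial_s\FF(x)=\sum_\pm\mathcal R(x,\pm s)\FF(\pm s)$. Since $X_1=\int_J\FF\ff^\perp dx$, it follows that $\partial_sY_1=\sum_\pm\FF(\pm s)\FF^\perp(\pm s)$. With $\Phi=\Phi(s)$ this reads
\[
\partial_t\partial_sG=-\frac2\pi|\Phi|^2,\qquad\partial_sv=\frac2\pi\Re\Phi^2 .
\]
Finally, the real part of $\partial_t\Phi^2=-2is\Phi^2+2v|\Phi|^2$ gives
\[
\partial_t\partial_sv+2v\,\partial_t\partial_sG=2s\cdot\frac2\pi\Im\Phi^2 .
\]
Squaring this, we obtain \eqref{PDE}.
\end{proof}

\section{The $g$-function}\label{sec:g}

We rescale the gap to $(a,b)$ and write $\theta(z)=\theta_t(sz)=\tau z+\lambda\theta_0(z)$. All estimates in Sections \ref{sec:g}--\ref{sec:asdiff} involve only $\theta$, $a$ and $b$. They are uniform for $\tau/N\in[0,1]$, $\beta\in[\beta_0,1]$, and $-a,b$ in compact subsets of $(0,\infty)$.

Let $\rho(z)=((z-a)(z-b))^{1/2}$, with a cut on $[a,b]$ and $\rho(z)\sim z$ at infinity. Define
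\[
g(z)=-\frac{\rho(z)}\pi\int_a^b\frac{\theta(x)}{|\rho(x)|}\frac{dx}{z-x},\qquad\varphi=\theta+g .
\]
The function $g$ is analytic off $[a,b]$; in particular, it has no jump across the imaginary axis. Since $\int_a^b\frac{dx}{|\rho(x)|(z-x)}=\pi/\rho(z)$, we have
\begin{equation}\label{mu}
\varphi=\rho\mu,\qquad\mu(z)=\frac1\pi\int_a^b\frac{\theta(z)-\theta(x)}{z-x}\frac{dx}{|\rho(x)|}=\tau+\lambda\mu_0(z).
\end{equation}
Here $\mu_0$ is analytic in $\CC\setminus i\R$. It is positive on $\R\setminus\{0\}$, because $\theta_0$ is increasing. Note that $\varphi_++\varphi_-=0$ on $(a,b)$.

\begin{lemma}\label{lem:g}
\begin{enumerate}[label=(\alph*)]
\item $\mu(a)=2x_a/\ell$ and $\mu(b)=2x_b/\ell$.
\item $g(z)=g_0+g_1/z+\cO(z^{-2})$ as $z\to\infty$, where $2g_1=-\dfrac{\ell^2}4\tau-\dfrac{b\omega_b-a\omega_a}{1+\beta}\lambda$.
\item $\pm\Im\varphi\ge\pm\Im\theta$ in $\CC_\pm\setminus i\R$.
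\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\frac d{dx}\sqrt{\frac{x-a}{b-x}}=\frac\ell{2(b-x)|\rho(x)|}$. Integration by parts in \eqref{mu} gives
\[
\mu(b)=\frac2{\pi\ell}\int_a^b\theta'(x)\sqrt{\frac{x-a}{b-x}}\,dx=\frac{2x_b}\ell,
\]
and similarly at $a$.

(b) Expanding $g$ and integrating by parts, we find
\[
2g_1=-\frac2\pi\int_a^b\frac{\theta(x)(x-\frac{a+b}2)}{|\rho(x)|}dx=-\frac{\ell^2}4\tau-\lambda I(a,b),\qquad I(a,b)=2\beta\int_a^b|x|^{\beta-1}|\rho(x)|dx .
\]
We have $I(ra,rb)=r^{1+\beta}I(a,b)$, $\partial_bI=\omega_b$ and $\partial_aI=-\omega_a$. Euler's identity gives $(1+\beta)I=b\omega_b-a\omega_a$.

(c) Since $\theta$ is H\"older continuous, $g$ is bounded and continuous in $\overline{\CC_+}$; near $a$ and $b$ this follows from \eqref{mu}. Its imaginary part vanishes on $\R\setminus(a,b)$ and equals $|\rho|\mu>0$ on $(a,b)\setminus\{0\}$. By the maximum principle, $\Im g\ge0$ in $\CC_+$. In $\CC_-$ we use $g(\bar z)=\overline{g(z)}$.
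\end{proof}

Let $\Omega_\pm=\{a<\Re z<b,\ \pm\Im z>0\}$, and let $\Sigma$ be the union of the lines $\Re z=a$ and $\Re z=b$. Let $U_a,U_b$ be the disks of radius $\delta<\min(-a,b)$ centred at $a,b$. We fix $\delta$ so small that $\mu_0\ne0$ and $|\arg\mu_0|\le\pi/16$ on both closed disks, $|\arg(z-a)|\le\pi/8$ on $U_b$, and $|\arg(b-z)|\le\pi/8$ on $U_a$. Then $|\mu|\asymp N$ on the disks, $|\arg\varphi|\le5\pi/8$ in $U_b$, and $|\arg(-\varphi)|\le5\pi/8$ in $U_a$. Moreover, for some $c>0$,
\begin{equation}\label{decay}
\pm\Im\varphi(z)\ge cN|z|^\beta\qquad\text{on }(\Sigma\cap\CC_\pm)\setminus(U_a\cup U_b)\text{ and on }\Omega_\pm\cap(\partial U_a\cup\partial U_b).
\end{equation}
On the rays this follows from Lemma \ref{lem:g}(c). On the arcs it holds because $|\varphi|\asymp N$ and $\pm\arg\varphi\in[\pi/8,7\pi/8]$ there.

\section{Asymptotic analysis of the RH problem as $N\to\infty$}\label{sec:RH}

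We apply the Deift--Zhou steepest descent method, see \cite{Deift}, with Bessel parametrices as in \cite{DIZ,KMVV}. Following \cite{CKM}, we normalize the global parametrix to a constant matrix different from $I$. This makes the parity of the expansion visible.

\subsection{Normalization and opening of lenses: $Y\mapsto S$}
Let $L$ be the piecewise constant matrix equal to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ in $\Omega_+$, to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in $\Omega_-$, and to $I$ elsewhere. Define
\begin{equation}\label{Sdef}
S(z)=e^{-ig_0\sigma_3}\,Y(sz)\,e^{-i\theta(z)\sigma_3}L(z)\,e^{i\varphi(z)\sigma_3}.
\end{equation}
In $\Omega_\pm$ this equals $e^{-ig_0\sigma_3}(YL_\pm)(sz)e^{ig(z)\sigma_3}$. Therefore $S$ has no jump on the imaginary axis.

\subsubsection*{RH problem for $S$}
\begin{enumerate}[label=(\alph*)]
\item $S$ is analytic in $\CC\setminus(\Sigma\cup[a,b])$.
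\item $S_+=S_-\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $(a,b)\setminus\{0\}$. On $\Sigma$, the boundary values from inside and outside the strip are related by
\[
S_{\rm in}=S_{\rm out}\begin{pmatrix}1&0\\e^{2i\varphi}&1\end{pmatrix}\ \text{ in }\CC_+,\qquad
S_{\rm in}=S_{\rm out}\begin{pmatrix}1&e^{-2i\varphi}\\0&1\end{pmatrix}\ \text{ in }\CC_- .
\]
\item $S(z)=I+\cO(z^{-1})$ as $z\to\infty$.
\item $S$ has at most logarithmic singularities at $a$ and $b$, and is bounded near $0$.
\end{enumerate}

\subsection{The global parametrix}
Let
\[
P^{(\infty)}(z)=\gamma(z)^{\sigma_3}\Lambda,\qquad\gamma(z)=\Big(\frac{z-a}{z-b}\Big)^{1/4},\qquad\Lambda=\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix},
\]
where $\gamma$ is analytic off $[a,b]$ and $\gamma(\infty)=1$. We have $\gamma_+=-i\gamma_-$ and $\Lambda\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=-i\sigma_3\Lambda$. So $P^{(\infty)}$ has the same jump as $S$ on $(a,b)$.

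\subsection{The local parametrices}
In terms of Hankel functions, define the matrix
\[
\Psi(\zeta)=\frac{\sqrt\pi}2e^{-i\pi/4}\begin{pmatrix}H_0^{(2)}(\zeta)&H_0^{(1)}(\zeta)\\\zeta H_0^{(2)\prime}(\zeta)&\zeta H_0^{(1)\prime}(\zeta)\end{pmatrix},
\]
which has determinant $1$. Hankel's expansions \cite[\S10.17]{DLMF} give, as $\zeta\to\infty$ with $|\arg\zeta|\le3\pi/4$,
\begin{equation}\label{Psias}
\Psi(\zeta)=\zeta^{-\sigma_3/2}\mathcal E(\zeta)\Lambda e^{-i\zeta\sigma_3},\qquad
\mathcal E(\zeta)\sim I+\sum_{k\ge1}\mathcal E_k\zeta^{-k},\qquad\mathcal E_1=-\frac18\begin{pmatrix}0&1\\3&0\end{pmatrix}.
\end{equation}
More precisely, write $H_j^{(1,2)}(\zeta)=\sqrt{2/(\pi\zeta)}\,(\mathsf P_j\pm i\mathsf Q_j)e^{\pm i(\zeta-j\pi/2-\pi/4)}$. Then $\mathcal E=\left(\begin{smallmatrix}\mathsf P_0&\mathsf Q_0\\-\mathsf Q_1&\mathsf P_1\end{smallmatrix}\right)$, the series for $\mathsf P_j$ are even, and those for $\mathsf Q_j$ are odd. Hence $\mathcal E_k$ is diagonal for even $k$ and off-diagonal for odd $k$.

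In $U_b$ and $U_a$ respectively, set
\begin{align*}
P^{(b)}&=\big((z-a)\mu\big)^{\sigma_3/2}\,\Psi(\varphi)\,L\,e^{i\varphi\sigma_3},\\
P^{(a)}&=\sigma_1\big((b-z)\mu\big)^{\sigma_3/2}\,\Psi(-\varphi)\,\sigma_1L\,e^{i\varphi\sigma_3}.
\end{align*}
The prefactors are analytic in the disks, and the factor $L$ produces the jumps of $S$ on $\Sigma$. On $(a,b)$ we have $\varphi_\pm=\pm iy$ with $y>0$. The jump of $S$ there is reproduced because
\[
H_0^{(1)}+H_0^{(2)}=2J_0\ \text{ is even},\qquad H_0^{(2)}(-iy)=-H_0^{(1)}(iy).
\]
For instance, the first row of $\Psi(\varphi)L$ has, up to a common constant, the boundary values $(2J_0(iy),H_0^{(1)}(iy))$ from above and $(H_0^{(2)}(-iy),2J_0(iy))$ from below. The second row is obtained by applying $y\partial_y$. Both parametrices have at most logarithmic singularities.

We have $(z-a)\mu=\gamma^2\varphi$ and $(b-z)\mu=-\gamma^{-2}\varphi$. So \eqref{Psias} and \eqref{decay} give
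\begin{equation}\label{match}
\begin{aligned}
P^{(b)}(P^{(\infty)})^{-1}&=\gamma^{\sigma_3}\mathcal E(\varphi)\gamma^{-\sigma_3}+\cO(e^{-cN})&&\text{on }\partial U_b,\\
P^{(a)}(P^{(\infty)})^{-1}&=\gamma^{\sigma_3}\sigma_1\mathcal E(-\varphi)\sigma_1\gamma^{-\sigma_3}+\cO(e^{-cN})&&\text{on }\partial U_a.
\end{aligned}
\end{equation}

\subsection{Final transformation: $S\mapsto R$}
Let $R=\Lambda SP^{-1}$, where $P$ equals $P^{(a)}$ in $U_a$, $P^{(b)}$ in $U_b$, and $P^{(\infty)}$ elsewhere. The singularities of $R$ at $a$, $0$ and $b$ are isolated and removable, and $\det R=1$. We orient the circles clockwise.

\subsubsection*{RH problem for $R$}
\begin{enumerate}[label=(\alph*)]
\item $R$ is analytic and bounded off $\Sigma_R=\partial U_a\cup\partial U_b\cup(\Sigma\setminus(U_a\cup U_b))$.
\item $R_+=R_-J_R$ on $\Sigma_R$. On the circles, $J_R$ is given by \eqref{match}. On the four rays, $J_R=I+\cO(e^{-cN|z|^\beta})$ by \eqref{decay}.
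\item $R(z)=I+R_1z^{-1}+\cO(z^{-2})$ as $z\to\infty$.
\end{enumerate}

On the circles, $J_R\sim I+\sum_{k\ge1}\Delta_k$, where $\Delta_k$ is the term containing $\varphi^{-k}$ in \eqref{match}. It is homogeneous of degree $-k$ in $(\tau,\lambda)$, diagonal for even $k$ and off-diagonal for odd $k$. Put $\Delta_k=0$ on the rays. Then $J_R-I-\sum_{k\le m}\Delta_k$ is $\cO(N^{-m-1})$ in $L^1\cap L^\infty(\Sigma_R)$.

The derivatives of this remainder of order $j$ in $(\tau,\lambda)$ are $\cO(N^{-m-1-j})$ in the same norm. Indeed, $\varphi$ is linear in $(\tau,\lambda)$, the expansion \eqref{Psias} can be differentiated inside its sector, and differentiation on the rays only produces powers of $|z|$. The contour $\Sigma_R$ does not depend on $(\tau,\lambda)$.

For large $N$ we can therefore solve
\[
R(z)=I+\frac1{2\pi i}\int_{\Sigma_R}\frac{R_-(\xi)(J_R(\xi)-I)}{\xi-z}d\xi
\]
by a Neumann series in $L^2(\Sigma_R)$. This gives
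\begin{equation}\label{Rexp}
R\sim\sum_{k\ge0}R^{(k)},\qquad R^{(0)}=I,\qquad R^{(k)}(z)=\frac1{2\pi i}\int_{\partial U_a\cup\partial U_b}\sum_{j=1}^k\frac{R_-^{(k-j)}(\xi)\Delta_j(\xi)}{\xi-z}d\xi .
\end{equation}
The expansion holds uniformly near $a$ and $b$, holds for the coefficient $R_1$, and can be differentiated term by term in $\tau$ and $\lambda$. By induction,
\begin{equation}\label{parity}
R^{(k)}\text{ is homogeneous of degree }-k\text{, diagonal for even }k\text{, off-diagonal for odd }k .
\end{equation}

We need only the first term explicitly. From \eqref{Psias} and \eqref{match},
\[
\Delta_1=-\frac1{8\mu(z)}\begin{pmatrix}0&\frac1{z-b}\\\frac3{z-a}&0\end{pmatrix}\ \text{ on }\partial U_b,\qquad
\Delta_1=\frac1{8\mu(z)}\begin{pmatrix}0&\frac3{z-b}\\\frac1{z-a}&0\end{pmatrix}\ \text{ on }\partial U_a .
\]
These functions extend to the disks with simple poles at the centres. Hence
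\begin{equation}\label{R1}
R^{(1)}(z)=\frac18\begin{pmatrix}0&-\frac1{\mu(b)(z-b)}\\\frac1{\mu(a)(z-a)}&0\end{pmatrix}-\begin{cases}\Delta_1(z),&z\in U_a\cup U_b,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\section{Asymptotic form of the differential identities}\label{sec:asdiff}

\begin{proposition}\label{prop:asdiff}
There are homogeneous functions $\Xi_k$ of degree $-2k-1$ such that for every $m\ge0$, as $N\to\infty$,
\begin{align}
\partial_\tau(G-G_0)&=\sum_{k=1}^m\Xi_k+\cO(N^{-2m-3}),\label{asdt}\\
s\partial_s(G-G_0)&=\cO\big(\lambda N^{-1}+N^{-2}\big).\label{asds}
\end{align}
The expansion \eqref{asdt} can be differentiated term by term in $\tau$ and $\lambda$.
\end{proposition}

\begin{proof}
For large real $z$ we have $Y(sz)=e^{ig_0\sigma_3}\Lambda^{-1}R\gamma^{\sigma_3}\Lambda e^{-ig\sigma_3}$. For any traceless matrix $Z$, $2i(\Lambda^{-1}Z\Lambda)_{11}=Z_{12}-Z_{21}$. So \eqref{dt} becomes
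\[
\partial_\tau G=\frac{2i}s(Y_1)_{11}=2g_1+(R_1)_{12}-(R_1)_{21}.
\]
By Lemma \ref{lem:g}(b), $2g_1$ is the $\tau$-derivative of the quadratic part of $G_0$. By \eqref{parity}, only odd $k$ contribute to the other two terms. By \eqref{R1} and Lemma \ref{lem:g}(a), the contribution of $k=1$ is
\[
-\frac1{8\mu(a)}-\frac1{8\mu(b)}=-\frac18\partial_\tau\log(x_ax_b).
\]
This proves \eqref{asdt} and its differentiability.

We turn to \eqref{asds}. For real $z>b$ in $U_b$, we have $\FF(sz)=Y(sz)\mathbf e(sz)=e^{ig_0\sigma_3}Se^{-i\varphi\sigma_3}(1,1)^T$. Thus
\[
\FF(sz)=\sqrt\pi e^{-i\pi/4}e^{ig_0\sigma_3}\Lambda^{-1}R(z)\mathbf u(z),\qquad
\mathbf u=\big((z-a)\mu\big)^{\sigma_3/2}\begin{pmatrix}J_0(\varphi)\\\varphi J_0'(\varphi)\end{pmatrix}.
\]
By the formula for $\mathcal R(x,x)$ in \eqref{ds},
\[
s\mathcal R(sz,sz)=-\tfrac12\det(\mathbf u,\mathbf u')-\tfrac12\det(\mathbf u,R^{-1}R'\mathbf u).
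\]
Since $\varphi J_0'(\varphi)=-\frac12(z-a)(z-b)\mu^2+\cO((z-b)^2)$, we obtain
\[
s\mathcal R(sb,sb)=\frac{\ell\mu(b)^2}4-\frac{\ell\mu(b)}2(R^{-1}R')_{21}(b)=\frac{x_b^2}\ell-x_b\,(R^{(1)}_{21})'(b)+\cO(N^{-2}),
\]
where \eqref{parity} was used for the error term. At $a$ the same computation applies with $\mathbf u=\sigma_1((b-z)\mu)^{\sigma_3/2}(J_0(\varphi),\varphi J_0'(\varphi))^T$, and gives
\[
s\mathcal R(sa,sa)=\frac{x_a^2}\ell+x_a\,(R^{(1)}_{12})'(a)+\cO(N^{-2}).
\]

In both formulas the middle term is homogeneous of degree $0$, so it differs by $\cO(\lambda/N)$ from its value at $\lambda=0$. For $\lambda=0$ we have $\mu\equiv\tau$, and \eqref{R1} gives $R^{(1)}_{21}=\frac1{2\tau(z-a)}$ in $U_b$ and $R^{(1)}_{12}=-\frac1{2\tau(z-b)}$ in $U_a$. Both values are therefore $1/(4\ell)$, and \eqref{ds} yields
\[
s\partial_sG=-\frac{bx_b^2-ax_a^2}\ell-\frac14+\cO\big(\lambda N^{-1}+N^{-2}\big).
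\]
Applying $\tau\partial_\tau+\beta\lambda\partial_\lambda$ to $G_0$ gives the same two terms, up to $\cO(\lambda/N)$. This proves \eqref{asds}.
\end{proof}

\section{Integration of the differential identities. Proof of Proposition \ref{prop:G}}\label{sec:int}

Part (b) was proved in Section \ref{sec:diff}. For part (a), let $r(t,s)=G-G_0$. We first show that
\begin{equation}\label{rlimit}
\lim_{t\to\infty}r(t,s)=0\qquad\text{for fixed }s,\beta,a,b .
\end{equation}
Take a large number $\tau_0$, and let $t>\tau_0/s$. At the points $(t,\sigma)$ with $\tau_0/t\le\sigma\le s$ we have $N\ge t\sigma\ge\tau_0$, so \eqref{asds} applies. Hence
\begin{equation}\label{rpath}
|r(t,s)-r(t,\tau_0/t)|\le C\int_{\tau_0/t}^\infty\Big(\frac{\sigma^\beta}{t\sigma}+\frac1{t^2\sigma^2}\Big)\frac{d\sigma}\sigma
=\frac{C\tau_0^{\beta-1}}{(1-\beta)t^\beta}+\frac C{2\tau_0^2},
\end{equation}
with $C$ independent of $t$ and $\tau_0$.

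Let $t\to\infty$ with $\tau_0$ fixed. At the point $(t,\tau_0/t)$ we have $\tau=\tau_0$ and $\lambda\to0$. The Hilbert--Schmidt norm of $\cA_t$ tends to $0$, so $\det(I-\cA_t^2)\to1$. By \eqref{tosine} and Hadamard's inequality, the other determinant in \eqref{Gdef} tends to $F_{\sin}(\ell\tau_0/(2\pi))$. Therefore
\[
\lim_{t\to\infty}r(t,\tau_0/t)=\log F_{\sin}\Big(\frac{\ell\tau_0}{2\pi}\Big)+\frac{\ell^2\tau_0^2}8+\frac14\log\frac{\ell\tau_0}2-c_0 .
\]
By \eqref{sine}, the right hand side tends to $0$ as $\tau_0\to\infty$. Letting first $t\to\infty$ and then $\tau_0\to\infty$ in \eqref{rpath}, we obtain \eqref{rlimit}.

We now integrate \eqref{asdt} from $\tau$ to $\infty$ with $\lambda$ fixed. By \eqref{rlimit} there is no contribution from infinity, and we get
\[
G-G_0=\sum_{k=1}^mG_k+\cO(N^{-2m-2}),\qquad G_k(\tau,\lambda)=-\int_\tau^\infty\Xi_k(\tau',\lambda)\,d\tau' .
\]
Each $G_k$ is homogeneous of degree $-2k$. The error term comes only from \eqref{asdt}, so it has the uniformity stated at the beginning of Section \ref{sec:g}. The assertion about derivatives is contained in Proposition \ref{prop:asdiff}. This completes the proof of Proposition \ref{prop:G}, and with it the proof of Theorems \ref{thm:gap} and \ref{thm:const}.

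\end{document}
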